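\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumerate}

\newcommand{\mwnwtie}{\textup{MWNW}$^{\textup{tie}}$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A Short Proof of Monotonicity and Group-Strategyproofness for Maximum Weighted Nash Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Maximum Weighted Nash Welfare}
\institute{}
\maketitle

\begin{abstract}
We study the division of indivisible goods among agents with binary valuations and unequal entitlements.
Suksompong and Teh proved that maximizing the weighted Nash welfare, with lexicographic tie-breaking, yields a rule that is resource-monotone, population-monotone, group-strategyproof, and computable in polynomial time.
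We give a short, self-contained proof of this theorem.
The first three properties are all special cases of one lemma, which is proved by splicing two allocations together.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The theory of \emph{fair division} asks how a limited resource should be shared among agents who compete for it~\cite{BT96}.
For indivisible goods and additive valuations, a leading answer is to maximize the product of the utilities, known as the \emph{Nash welfare}.
Caragiannis et al.~\cite{CKM19} showed that the resulting allocation is Pareto-optimal and envy-free up to one good.
When entitlements differ, each utility is first raised to the power of the agent's weight.
This gives the \emph{maximum weighted Nash welfare (MWNW)} rule, which retains a weighted form of these guarantees~\cite{CISZ21}.

In general, MWNW can be manipulated~\cite{HPPS20} and is hard to compute~\cite{Lee17}.
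It may also hurt an agent when a good is added, or help her when a competitor arrives~\cite{CSS21}.
The picture changes if valuations are \emph{binary}, so that every agent values every good at $0$ or $1$.
For equal weights, Halpern et al.~\cite{HPPS20} showed that lexicographic tie-breaking makes the rule group-strategyproof and computable in polynomial time.
Suksompong and Teh~\cite{ST22} established both properties for arbitrary weights, together with resource- and population-monotonicity.
They called their rule \mwnwtie{}.

The proof in~\cite{ST22} treats the properties separately.
For resource-monotonicity, and again for group-strategyproofness, it builds a graph recording how two allocations differ, removes its cycles, transfers goods along a path in both directions, and concludes by a case analysis on bundle sizes.
A third such graph justifies the algorithm, from which population-monotonicity is then deduced.
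Later work~\cite{BV22,ST23} carries the path-transfer method to matroid-rank valuations with the help of matroid exchange lemmas.
Viswanathan and Zick~\cite{VZ23} gave a greedy algorithm for that domain and proved it strategyproof for individual agents.

\subsection{Our Contributions}

We prove the theorem of Suksompong and Teh in full, for all positive weights and including instances in which some agents must receive nothing.
\begin{itemize}
\item First, we regard each unit of an agent's utility as a \emph{claim}, and rank the claims in an order that does not depend on the valuations.
Weights, zero utilities, and ties are handled once, in this step (Lemma~\ref{lem:swap}).
One reachability argument, inside a single allocation, then shows that \mwnwtie{} serves the claims greedily (Lemmas~\ref{lem:cut} and~\ref{lem:greedy}).
\item Second, we compare two instances by giving some agents their bundles from one outcome and the remaining agents their bundles from the other (Lemma~\ref{lem:splice}).
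Resource-monotonicity, population-monotonicity, and group-strategyproofness are each a special case of this lemma.
No graph of differences between allocations is needed.
\item Third, the greedy description is already an algorithm.
For $n$ agents and $m$ goods it takes $O(mn(m+n))$ time, which is within the bound $O(mn(m+n^2))$ of~\cite{ST22}.
\end{itemize}
The only outside result that we use is Berge's criterion for maximum matchings, and it is needed only for the algorithm.

Several ingredients come from earlier work.
Ranking units of utility by marginal gain is standard in apportionment~\cite{BY01} and underlies the algorithms of Darmann and Schauer~\cite{DS15} and Viswanathan and Zick~\cite{VZ23}.
Our algorithm is the binary additive case of the latter, and Lemma~\ref{lem:greedy} is an instance of the optimality of the matroid greedy algorithm~\cite{Edm71}; we prove it directly.
Sets of agents who hold everything that they value play a central role in the work of Bogomolnaia and Moulin~\cite{BM04} and, as tight sets, in that of Frank and Murota~\cite{FM20}.

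The closest earlier argument is the proof of group-strategyproofness for equal weights by Halpern et al.~\cite{HPPS20}.
Lemma~\ref{lem:cut} is a weighted version of two of their lemmas, and they too focus on the manipulator with the highest priority.
They go on to define a second set of agents, locate by counting a truthful agent who loses, construct a further transfer, and analyze the ties.
The splice replaces these steps and also yields the two monotonicity properties.
Combining parts of two solutions is a familiar device in two-sided matching~\cite{RS90}; what we contribute is its use in Lemma~\ref{lem:splice}.
We also note that Kawase et al.~\cite{KMSS26} recently proved both monotonicity properties for a different rule, lexicographic round-robin, by induction on the number of goods.

\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} has a set $N=\{1,\dots,n\}$ of agents and a set $G$ of $m$ goods.
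Agent~$i$ has a weight $w_i>0$ and an additive valuation $v_i$ with $v_i(g)\in\{0,1\}$ for each good~$g$.
She \emph{values} $g$ if $v_i(g)=1$, and a good is \emph{valued} if some agent values it.
An \emph{allocation} $\A=(A_1,\dots,A_n)$ consists of pairwise disjoint subsets of $G$, which need not cover $G$.
Its \emph{utility vector} is $(v_1(A_1),\dots,v_n(A_n))$.

\begin{definition}[\mwnwtie{} \cite{ST22}]
\label{def:rule}
Rank utility vectors $x$ by the following criteria, each of which breaks the ties left by the previous ones:
\begin{enumerate}
\item the number of agents $i$ with $x_i>0$;
\item the product $\prod_{i:\,x_i>0}x_i^{w_i}$;
\item the lexicographic order of $(x_1,\dots,x_n)$.\footnote{In~\cite{ST22} the vectors $(x_1^{w_1},\dots,x_n^{w_n})$ are compared, which gives the same order.}
\end{enumerate}
An \emph{\mwnwtie{} allocation} has the highest-ranked utility vector among all allocations, and allocates exactly the valued goods.
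The rule \mwnwtie{} returns any such allocation.
\end{definition}

Raising one utility improves the rank.
In a highest-ranked allocation, every valued good is therefore held by an agent who values it, since otherwise it could be handed to such an agent.
Discarding the other goods shows that an \mwnwtie{} allocation exists.
It also follows that \emph{in an \mwnwtie{} allocation, each agent values all of her goods}, so that $v_i(A_i)=|A_i|$.
We use this fact throughout.

A \emph{claim} is a pair $(i,k)$, where $i$ is an agent, called its \emph{owner}, and $k$ is a positive integer.
An allocation $\A$ \emph{serves} $(i,k)$ if $v_i(A_i)\ge k$.
The \emph{gain} of $(i,k)$ is
\[
\infty \quad\text{if } k=1,
\qquad\qquad
\Bigl(\frac{k}{k-1}\Bigr)^{w_i} \quad\text{if } k\ge 2 .
\]
Order the claims by decreasing gain, breaking ties in favor of the owner with the smaller index, and write $c\prec c'$ if $c$ is earlier than $c'$.
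Since gains strictly decrease with $k$, we have $(i,1)\prec(i,2)\prec\cdots$ for each agent~$i$.
The order does not depend on the goods or on the valuations.

Our first lemma is the only one that involves the formula for Nash welfare.
Let $e_i$ denote the $i$th unit vector.

\begin{lemma}
\label{lem:swap}
If $i\ne j$, $x_j\ge1$, and $(i,x_i+1)\prec(j,x_j)$, then $x+e_i-e_j$ ranks above $x$.
\end{lemma}

\begin{proof}
Criterion~1 counts the served claims of infinite gain.
By telescoping, criterion~2 is the product of the finite gains of the served claims.
Passing from $x$ to $x+e_i-e_j$ replaces the served claim $(j,x_j)$ by $(i,x_i+1)$.
If the new claim has the larger gain, then either that gain is infinite and criterion~1 improves, or it is finite and criterion~2 improves with criterion~1 unchanged.
If the gains are equal, then criteria~1 and~2 are unchanged and $i<j$, so criterion~3 improves.
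\qed
\end{proof}

Next, we show that every claim splits the agents into two groups.

\begin{lemma}
\label{lem:cut}
For every \mwnwtie{} allocation $\A$ and every claim $c$, there is a set $T$ of agents such that
\begin{enumerate}[(a)]
\item every good valued by a member of $T$ is held by a member of $T$;
\item every served claim whose owner is in $T$ is earlier than $c$;
\item every claim $c'\preceq c$ whose owner is outside $T$ is served.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the utility vector of $\A$, and draw an edge $i\to j$ whenever $i$ values a good in $A_j$.
Let $T$ consist of the agents $i$ with $(i,x_i+1)\preceq c$ and all agents reachable from them.
Then (c) holds by construction, and (a) holds because all valued goods are allocated and no edge leaves $T$.

If (b) fails, there is a simple path from some $i$ to some $j$ with $x_j\ge 1$ and $(i,x_i+1)\preceq c\preceq(j,x_j)$.
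This forces $i\ne j$, and hence $(i,x_i+1)\prec(j,x_j)$.
Let each agent on the path except $j$ take a good that she values from the next agent.
The resulting utility vector is $x+e_i-e_j$, which ranks above $x$ by Lemma~\ref{lem:swap}, a contradiction.
\qed
\end{proof}

Consequently, the rule serves each claim whenever it can do so without giving up an earlier one.

\begin{lemma}
\label{lem:greedy}
An \mwnwtie{} allocation $\A$ serves a claim $c$ if and only if some allocation serves $c$ together with all earlier claims that $\A$ serves.
\end{lemma}

\begin{proof}
If $\A$ serves $c$, take $\A$ itself.
Otherwise, let $T$ be as in Lemma~\ref{lem:cut}; by~(c), it contains the owner of $c$.
By~(b), an allocation as in the statement would give $T$ a larger total utility than $\A$ does.
This is impossible, because by~(a), the total utility of $T$ under $\A$ already equals the number of goods that its members value.
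\qed
\end{proof}

We end this section with the key lemma.
It allows goods to be removed, agents to be added, and valuations to be changed, all at once.
When agents are added, the original agents keep their weights and their relative order, so the order of their claims is unaffected.

\begin{lemma}
\label{lem:splice}
Let $\I$ be an instance with agents $N$, goods $G$, and valuations $v_i$, and let $\I'$ be an instance with agents $N'\supseteq N$, goods $G'\subseteq G$, and valuations~$v'_i$.
Let $\A$ and $\B$ be \mwnwtie{} allocations in $\I$ and $\I'$, respectively.
Call $i\in N$ a \emph{winner} if $v_i(B_i)>v_i(A_i)$.
If $v_j$ and $v'_j$ agree on $G'$ for every $j\in N$ who is not a winner, then there is no winner.
\end{lemma}

\begin{proof}
Suppose that there is a winner.
Write $x_j=v_j(A_j)$, and let $c$ be the earliest of the claims $(j,x_j+1)$ of winners~$j$.
Apply Lemma~\ref{lem:cut} to $\B$ and $c$ in $\I'$ to obtain a set $T$.
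Every winner $j$ satisfies $v'_j(B_j)=|B_j|\ge v_j(B_j)\ge x_j+1$, so by~(b), no winner belongs to $T$.
For $j\in N$, define
\[
D_j=\begin{cases}
A_j & \text{if } j\in T,\\
B_j & \text{if } j\notin T.
\end{cases}
\]
These bundles are disjoint.
Indeed, an agent $j\in N\cap T$ is not a winner, so she values every good of $A_j\cap G'$ in $\I'$ too, and by~(a), $\B$ gives none of these goods to an agent outside $T$.
Thus $\D=(D_j)_{j\in N}$ is an allocation in $\I$.

In $\I$, the allocation $\D$ serves $c$, since the owner of $c$ is a winner and receives her bundle from $\B$.
It also serves every earlier claim that $\A$ serves: members of~$T$ have the same utility as in $\A$, winners have more, and all other agents have all of their claims before $c$ served, by~(c).
By Lemma~\ref{lem:greedy}, $\A$ serves~$c$.
This is absurd, as $c$ has the form $(j,x_j+1)$.
\qed
\end{proof}

\section{Monotonicity}
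\label{sec:mono}

In this section, we derive the two monotonicity properties and then turn to computation.

\begin{definition}[Resource-monotonicity]
A rule is \emph{resource-monotone} if adding a good to an instance never lowers the utility that the rule gives to any agent.
\end{definition}

\begin{definition}[Population-monotonicity]
A rule is \emph{population-monotone} if adding an agent to an instance never raises the utility that the rule gives to any of the original agents.
\end{definition}

\begin{theorem}
\label{thm:mono}
For binary valuations, \mwnwtie{} is both resource-monotone and population-monotone.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:splice} with $\I'$ obtained from $\I$ by removing a good or by adding an agent, respectively.
No valuation changes, so no agent of $\I$ is better off in $\I'$.
\qed
\end{proof}

Lemma~\ref{lem:greedy} tells us how to compute the rule.
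Join each claim to the goods that its owner values, and go through the claims in order while maintaining a matching in this bipartite graph (Algorithm~\ref{alg:greedy}).
We use Berge's criterion~\cite{Ber57}: a matching in a finite graph has maximum size if and only if it has no augmenting path.

\begin{algorithm}[tb]
\caption{Serving the claims greedily}
\label{alg:greedy}
\begin{algorithmic}[1]
\STATE $L\leftarrow N$; \ $M\leftarrow\emptyset$; \ $x_i\leftarrow0$ for all $i\in N$
\WHILE{$L\ne\emptyset$}
  \STATE Let $c=(i,x_i+1)$ be the earliest of the claims $(j,x_j+1)$ with $j\in L$.
  \IF{the matching $M$ has an augmenting path starting at $c$}
    \STATE \emph{Accept} $c$: augment $M$ along the path and increase $x_i$ by $1$.
  \ELSE
    \STATE \emph{Reject} $c$ and all later claims of $i$: remove $i$ from $L$.
  \ENDIF
\ENDWHILE
\STATE \textbf{return} the allocation that gives each agent the goods matched to her claims
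\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:algo}
For binary valuations, Algorithm~\ref{alg:greedy} returns an \mwnwtie{} allocation in $O(mn(m+n))$ time.\footnote{As in~\cite{ST22}, a comparison of two weighted Nash products (here, of two gains) counts as one step.}
\end{theorem}

\begin{proof}
Fix an \mwnwtie{} allocation $\A$.
We show by induction on the iterations that accepted claims are served by $\A$ and rejected claims are not.
When $c$ is examined, all earlier claims have been decided, so $M$ covers exactly the earlier claims that $\A$ serves.
By Berge's criterion, $c$ is accepted if and only if these claims and $c$ can be matched to distinct goods, that is, served by a single allocation.
By Lemma~\ref{lem:greedy}, this happens if and only if $\A$ serves $c$.
If $\A$ does not serve $c$, it serves no later claim of the same agent either, which completes the induction.

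The output therefore has the same utility vector as $\A$.
Each agent values all of her goods in it, so it allocates only valued goods, and as many of them as $\A$ does.
Hence it is an \mwnwtie{} allocation.

Each iteration enlarges $M$ or shrinks $L$, so there are at most $m+n$ iterations.
Claims with the same owner have the same neighbors, so a search for an augmenting path needs to scan each agent's valuation only once.
An iteration thus takes $O(mn)$ time.
\qed
\end{proof}

\section{Group-strategyproofness}
\label{sec:gsp}

We now let agents misreport their valuations.
Reports are binary, but a manipulator may both hide goods that she values and declare goods that she does not.

\begin{definition}[Group-strategyproofness]
A rule is \emph{group-strategyproof} if no nonempty set $S$ of agents can change its reports, while all other agents report truthfully, so that the true utility of every member of $S$ strictly increases.
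\end{definition}

\begin{theorem}
\label{thm:gsp}
For binary valuations, \mwnwtie{} is group-strategyproof.
\end{theorem}

\begin{proof}
Suppose that $S$ has such a manipulation, and let $\I$ and $\I'$ be the true and the reported instances.
Every member of $S$ is a winner, so every agent who is not a winner reports truthfully.
By Lemma~\ref{lem:splice} there is no winner, although $S$ is nonempty.
\qed
\end{proof}

The strict improvement of every manipulator is what keeps the manipulators out of the set $T$ in the proof of Lemma~\ref{lem:splice}.
It cannot be dispensed with: Suksompong and Teh~\cite{ST22} showed that an agent can help another by a misreport that leaves her own utility unchanged.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have derived the monotonicity and incentive properties of \mwnwtie{} from one statement: removing goods, adding agents, and misreporting cannot benefit any original agent unless some misreporting agent fails to benefit.
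The proof rests on the fact that the rule serves claims greedily in a fixed order, which also gives the polynomial-time algorithm.

We close with two directions for further work.
\begin{itemize}
\item The theorem is known to extend to matroid-rank valuations~\cite{ST23}, a case that we do not cover.
For such valuations, a group of agents with maximum total utility need not hold every good that its members value, so the spliced bundles may overlap.
It would be interesting to find an equally short argument there.
\item Nash welfare enters our proof only through the order of the claims.
One may ask which axioms characterize the rules that serve claims greedily in some fixed order.
For equal weights, characterizations of maximum Nash welfare itself were recently obtained by Brandl et al.~\cite{BST26}.
\end{itemize}

\end{document}
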